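\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{klem}[thm]{Key Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\clB}{\mathcal{B}}
\newcommand{\clH}{\mathcal{H}}
\newcommand{\clV}{\mathcal{V}}
\newcommand{\HH}{{\rm H}}
\newcommand{\Hb}{{\rm H}_{\rm b}}
\newcommand{\Hc}{{\rm H}_{\rm c}}
\newcommand{\Hsb}{{\rm H}_{\rm sb}}
\newcommand{\pt}{{\rm pt}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
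\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Classical groups in continuous rank]{Bounded cohomology of classical groups\\ in continuous rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute in all degrees the bounded cohomology of the union of the symplectic groups $\Sp_{2^a}(F)$ along the maps $g\mapsto g\oplus g$. Here $F$ is any field of characteristic $\neq 2$ with finitely many orderings, for example $\bbR$ or $\bbC$ with the discrete topology. The answer is a polynomial ring, with one generator for each ordering in each of the degrees $2,6,10,\dots$. We obtain the corresponding result for orthogonal and unitary groups. As applications, we express the stable bounded cohomology of these families in terms of that of the general linear groups, and we classify the additive characteristic classes which satisfy a Milnor--Wood inequality linear in the rank. The proofs rest on a spectral sequence which computes the bounded cohomology of any group from the ordinary homology of its powers, and which makes hermitian $K$-theory available in bounded cohomology.
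\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of results}
For many sequences $G_1<G_2<\cdots$ of classical groups, the real bounded cohomology $\Hb^q(G_r)$ is known to be independent of $r$ for $r\gg q$. This was shown by Monod for general and special linear groups \cite{Monod-Stab,Monod-sot}, by De la Cruz Mengual and Hartnick for symplectic Lie groups and their lattices \cite{DH}, and by Kastenholz and Sroka over large classes of discrete rings and fields \cite{KS}. In ordinary cohomology, the next step would be to compute the cohomology of the union. In bounded cohomology this gives nothing, since the union along the maps $g\mapsto g\oplus 1$ has no bounded cohomology in positive degrees \cite{CFLM}. In this article we pass to the limit along the \emph{doubling maps} $g\mapsto g\oplus g$ instead. We compute the resulting ring completely, and then draw conclusions in finite rank.

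Let $E$ be a field of characteristic $\neq 2$ with a possibly trivial involution, and let $F$ be the fixed field. We consider the following three families of discrete groups. Each comes with a set $\Sigma$ of orderings of $F$ and a set $D$ of degrees.
\[
\begin{array}{l|l|l|l}
 & G_r & \Sigma & D\\ \hline
E=F & \Sp_{2r}(F) & \text{all orderings} & \{2,6,10,\dots\}\\
E=F & \OO_{r,r}(F) & \text{all orderings} & \{4,8,12,\dots\}\\
E\neq F & \UU_{r,r}(E) & \text{those which do not extend to }E & \{2,4,6,\dots\}
\end{array}
\]
We denote by $G_{2^\infty}$ the direct limit of $G_1\to G_2\to G_4\to\cdots$ under doubling. In analogy with von Neumann's continuous geometries, we call it the classical group of \emph{continuous rank}.

\begin{thm}\label{ThmMain}
Assume that $F$ has finitely many orderings, possibly none. Then
\[
\Hb^\bullet(G_{2^\infty})=\bbR[\,x_{\sigma,q}\mid \sigma\in\Sigma,\ q\in D\,]
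\]
is a polynomial ring on classes $x_{\sigma,q}$ of degree $q$, and the comparison map to ordinary cohomology is injective. In particular,
\[
\Hb^\bullet(\Sp_{2^\infty}(\bbR))=\bbR[x_2,x_6,x_{10},\dots]\qquad\text{and}\qquad \Hb^\bullet(\Sp_{2^\infty}(\bbC))=\bbR .
\]
\end{thm}

We call the $x_{\sigma,q}$ \emph{signature classes}. For $\Sp_{2^\infty}(\bbR)$ they are, up to scalars, the odd Chern characters of the Hodge bundle divided by its rank.

Few groups have a non-trivial bounded cohomology ring which is known in all degrees. The first examples, among them the group of orientation-preserving homeomorphisms of the circle, are due to Monod and Nariman \cite{MN}. We stress that no regularity is imposed on cochains in Theorem~\ref{ThmMain}. By contrast with their limit, each of the discrete groups $\Sp_{2r}(\bbR)$ has infinite-dimensional $\Hb^3$, because the bounded Borel class can be pulled back along all field embeddings $\bbR\to\bbC$.

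The theorem should also be compared with the conjecture that continuous bounded cohomology and continuous cohomology agree for semisimple Lie groups \cite[Problem A]{Monod-Survey}, which motivated \cite{DH}. Kupers, Rudenko and Sierra recently proved that the comparison map is onto \cite{KRS1}, and that it is not injective for $\SL_3(\bbC)$ \cite{KRS2}. In continuous rank, injectivity holds even for the discrete groups. For $\Sp_{2^\infty}(\bbQ)$, whose ordinary cohomology is known from \cite{BY}, the comparison map is bijective in all degrees.

We now return to finite rank. Write $\Hsb^q(G)$ for the \emph{stable bounded cohomology}, that is, for $\Hb^q(G_r)$ with $r\gg q$, and define $\Hsb^q(\GL(E))$ in the same way. The signature classes also define elements of $\Hsb^\bullet(G)$. Let $h\colon\GL_r(E)\to G_r$ be the inclusion of the Levi factor of the Siegel parabolic, and let $\varphi\colon \GL_r(E)\to\GL_{2r}(E)$ be the map $g\mapsto g\oplus (g^*)^{-1}$.

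\begin{thm}\label{ThmStable}
Assume that $F$ has finitely many orderings and finite Pythagoras number. Then the kernel of $h^*\colon \Hsb^\bullet(G)\to\Hsb^\bullet(\GL(E))$ is the ideal generated by the signature classes, and there is a ring isomorphism
\[
\Hsb^\bullet(G)\;\cong\;\bbR[\,x_{\sigma,q}\mid \sigma\in\Sigma,\ q\in D\,]\;\otimes\;\varphi^*\,\Hsb^\bullet(\GL(E)).
\]
\end{thm}

In characteristic $\neq 2$ the hypotheses hold for all local and global fields, and for all fields without orderings. Thus the stable symplectic, orthogonal and unitary cases reduce to the linear one.

Our last result concerns Gromov norms. By an \emph{additive class} of degree $q>0$ we mean a sequence $\alpha_r\in\HH^q(G_r;\bbR)$ such that $\alpha_{r+s}$ restricts to $\alpha_r\times1+1\times\alpha_s$ on $G_r\times G_s$. If $F=\bbR$, then a $G_r$-bundle has an associated complex vector bundle $\clV$. It is the Hodge bundle in the symplectic case, and a maximal positive subbundle in the other two cases, complexified in the orthogonal one. The Chern characters $\ch_k(\clV)\in\Hc^{2k}(G_r)$ with $2k\in D$ are additive, and they freely generate the continuous cohomology in the stable range.

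\begin{cor}\label{CorMW}
Assume that $F$ has finitely many orderings.
\begin{enumerate}[(i)]
\item For an additive class $\alpha$ the following are equivalent: \emph{(a)} $\|\alpha_r\|=O(r)$; \emph{(b)} $h^*\alpha=0$; \emph{(c)} $\alpha$ is a linear combination of signature classes.
\item Let $F=\bbR$, and let $P\neq0$ be a polynomial in the classes $\ch_k(\clV)$, $2k\in D$, of pure cohomological degree. If $P$ has degree $\ell$ as a polynomial, then there are constants $c,C>0$ such that its Gromov norm on $G_r$ lies between $c\,r^\ell$ and $C\,r^\ell$ for all large $r$.
\end{enumerate}
\end{cor}

In particular, flat $\Sp_{2r}(\bbR)$-bundles over closed oriented $2k$-manifolds $M$ satisfy the inequality $|\langle\ch_k(\clV),[M]\rangle|\leq C_k\, r\,\|M\|$, where $\|M\|$ is the simplicial volume. The finiteness of these norms is due to Gromov \cite{Gromov}; see also \cite{Bucher}. For $k=1$ their exact value is known \cite{DT}. Over a fixed manifold, bounds linear in the rank can also be obtained from the twisted signature theorem; compare \cite{Lusztig,Gromov96}. The main new point of the corollary is that (a) implies (c).

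\subsection{Powers of groups and hermitian $K$-theory}
Previous stability proofs in bounded cohomology repeat the classical argument of Quillen while keeping track of norms. We proceed differently, and apply the classical \emph{theorems} to the unrestricted powers $\Gamma^I$ of a group $\Gamma$. The assignment $I\mapsto\HH_q(\Gamma^I;\bbQ)$ defines a sheaf $\clH_q(\Gamma)$ on the category of sets, whose stalks are the homology groups of the ultrapowers $\Gamma^\omega$. Bounded functions form another such sheaf $\clB$.

\begin{thm}\label{ThmPowers}
\begin{enumerate}[(i)]
\item For every group $\Gamma$ there is a natural spectral sequence
\[
{\rm E}_2^{p,q}=\Ext^p(\clH_q(\Gamma),\clB)\ \Longrightarrow\ \Hb^{p+q}(\Gamma).
\]
\item Let $\Gamma\to\Lambda$ be a homomorphism such that $\HH_q(\Lambda^\omega,\Gamma^\omega;\bbQ)=0$ for all ultrafilters $\omega$ and all $q\leq n$. Then $\Hb^q(\Lambda)\to\Hb^q(\Gamma)$ is bijective for $q<n$ and injective for $q=n$.
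\end{enumerate}
\end{thm}

This is easy to prove once it is formulated. It is useful because a power of a classical group is again a classical group, over a larger ring. By a theorem of Karoubi, the stable homology of such a group is generated by two kinds of classes: those from algebraic $K$-theory and those from Witt groups. The second kind can be computed. The first kind cannot, as it already involves the unknown groups $K_q(\bbC)$. We show, however, that in continuous rank it is invisible to $\Ext^\bullet(-,\clB)$. The reason is that the $m$-th tensor power is then an endomorphism of the general linear group, and acts on $K$-theory as multiplication by $m$, even when $m$ is an unbounded function on $I$.

Several ingredients have precedents. Our sheaves are a discrete variant of the condensed modules of Clausen and Scholze \cite{Scholze}. Ultrapowers were used to derive uniform bounds from $K$-theoretic statements by Carter, Keller and Paige \cite{Morris}. Part (ii) of Theorem~\ref{ThmPowers} is closely related to Monod's principle of support control \cite{Monod-Flat}.

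\subsection{Outlook and future work}
We do not compute the factor $\varphi^*\Hsb^\bullet(\GL(E))$ in Theorem~\ref{ThmStable}, so in finite rank our result is a reduction and not a full computation. The constants in Corollary~\ref{CorMW} are not effective. For fields with infinitely many orderings, such as $\bbR(t)$, one would have to determine the higher $\Ext$-groups of the Witt sheaf, which we have not done. Finally, the Borel class of degree three of $\SL_r(\bbC)$ has norm of order $r^3$ by \cite{BBI}. We do not know the order of growth for the higher Borel classes.

\subsection{Structure of the article}
Section~\ref{sec:powers} contains the general theory: Theorem~\ref{ThmPowers}, its relation to known stability results, and the vanishing criterion of Key Lemma~\ref{KeyLemma}. In Section~\ref{sec:K} we study the two parts of the hermitian $K$-theory of the relevant product rings. Theorem~\ref{ThmMain} is proved in Section~\ref{sec:cont}, and Theorem~\ref{ThmStable} and Corollary~\ref{CorMW} in Section~\ref{sec:finite}.

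\medskip
\noindent{\bf Notational conventions.} We let $0\in\bbN$. Homology has rational coefficients, and cohomology has real coefficients. Groups are discrete, except where continuous cohomology $\Hc^\bullet$ appears. We write $\Sym$ for the free graded-commutative algebra and $\Prim$ for the primitive elements of a coalgebra. The Gromov norm of a cohomology class is the infimum of the supremum norms of its representatives.

\section{Bounded cohomology from the homology of powers}\label{sec:powers}

\subsection{Sheaves on the category of sets}
Fix an infinite cardinal which bounds the size of the groups under consideration. All index sets below have at most this cardinality. A \emph{presheaf} is a contravariant functor from such sets to $\bbQ$-vector spaces.

\begin{defn}
A presheaf $M$ is a \emph{sheaf} if $M(I\sqcup J)\to M(I)\times M(J)$ is bijective for all $I$ and $J$.
\end{defn}

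The main example is the sheaf of rings $\clB(I):=\ell^\infty(I)$ of bounded real functions. For a vector space $V$, the \emph{constant sheaf} $\underline V$ assigns to $I$ the functions $I\to V$ with finite image.

Kernels, cokernels and direct sums, formed separately for each $I$, preserve the sheaf condition. Hence sheaves form an abelian category, and $M\mapsto M(I)$ is exact for every $I$. The inclusion into presheaves has the exact left adjoint
\[
M^\sharp(I):=\varinjlim\ M(I_1)\times\dots\times M(I_n),
\]
where the limit is over the finite partitions of $I$ into non-empty sets. The tensor product of sheaves is the sheafification of $I\mapsto M(I)\otimes N(I)$, and it is exact in each variable. Symmetric powers are defined in the same way.

For a set $X$, let $P_X$ be the sheafification of $I\mapsto\bbQ[X^I]$. The Yoneda lemma gives
\begin{equation}\label{Yoneda}
\Hom(P_X,M)=M(X)
\end{equation}
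for every sheaf $M$. So the $P_X$ are projective generators. We have $P_{\pt}=\underline\bbQ$, $P_{X\sqcup Y}=P_X\oplus P_Y$ and $P_{X\times Y}=P_X\otimes P_Y$. Direct sums of such sheaves will be called \emph{free}.

If $\omega$ is an ultrafilter on a set $I$, the \emph{stalk} of a presheaf $M$ is $M_\omega:=\varinjlim_{J\in\omega}M(J)$. Taking stalks is exact, commutes with tensor products, and is unaffected by sheafification. A sheaf whose stalks all vanish is zero. Indeed, if $0\neq y\in M(I)$, then the subsets of $I$ on which $y$ vanishes form a proper ideal, and $y$ has a non-zero germ at every ultrafilter which avoids this ideal.

\subsection{The spectral sequence}\label{subsec:SS}
For a group $\Gamma$, let $C(\Gamma)$ be the sheafification of the functor which sends $I$ to the inhomogeneous bar complex of $\Gamma^I$. Then $C_n(\Gamma)=P_{\Gamma^n}$. By \eqref{Yoneda},
\begin{equation}\label{BoundedCochains}
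\Hom(C_n(\Gamma),\clB)=\ell^\infty(\Gamma^n),
\end{equation}
so $\Hom(C(\Gamma),\clB)$ is the bounded cochain complex of $\Gamma$. The homology sheaf $\clH_q(\Gamma)$ of $C(\Gamma)$ is the sheafification of $I\mapsto\HH_q(\Gamma^I)$. Since $\varinjlim_{J\in\omega}\Gamma^J=\Gamma^\omega$, the stalk of $C(\Gamma)$ at $\omega$ is the bar complex of the ultrapower. The composition
\begin{equation}\label{Comparison}
\Hb^q(\Gamma)\longrightarrow\Hom(\clH_q(\Gamma),\clB)\longrightarrow\Hom(\HH_q(\Gamma),\bbR),
\end{equation}
in which the second arrow is evaluation at $I=\pt$, is the comparison map.

\begin{proof}[Proof of Theorem~\ref{ThmPowers}]
For a non-negatively graded complex $C$ of projective sheaves, the universal coefficient spectral sequence has ${\rm E}_2^{p,q}=\Ext^p(\clH_q(C),\clB)$ and converges to the cohomology of $\Hom(C,\clB)$. For $C=C(\Gamma)$ this is (i), by \eqref{BoundedCochains}. For (ii), take for $C$ the mapping cone of $C(\Gamma)\to C(\Lambda)$. Its homology sheaves vanish in degrees $\leq n$, because their stalks do. Hence $\Hom(C,\clB)$ has no cohomology in degrees $\leq n$, and the long exact sequence gives the claim.
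\end{proof}

We need a variant for an increasing union $G=\bigcup_r G_r$ with a given filtration. Put $C(G):=\varinjlim C(G_r)$. This is a complex of free sheaves, since $C_n(G)$ is the direct sum of the $P_X$ with $X=G_r^n\smallsetminus G_{r-1}^n$. Its homology sheaves $\clH_q(G)$ are the sheafifications of $I\mapsto\HH_q(\bigcup_r G_r^I)$. The complex $\Hom(C(G),\clB)$ consists of the cochains which are bounded on every $G_r$, and we denote its cohomology by $\Hsb^\bullet(G)$. The argument with the mapping cone proves the following lemma, which reconciles this notation with that of the introduction.

\begin{lem}\label{StableValue}
Suppose that for every $I$ the inclusion $G_s^I\to\bigcup_r G_r^I$ induces isomorphisms in homology in degrees $\leq q+1$. Then $\Hsb^q(G)\to\Hb^q(G_s)$ is an isomorphism.\qed
\end{lem}

\subsection{Stability revisited}
The following two examples illustrate Theorem~\ref{ThmPowers}(ii). They are not used later.

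\begin{exmpl}
Ultrapowers of $\bbZ$ and $\bbZ[i]$ have stable rank at most $2$, since this is a first-order condition. Homological stability for symplectic groups \cite[Thm.~6.1]{MvdK-Sp} therefore implies stability of $\Hb^\bullet$ along $\Sp_{2r}(\bbZ)$ and $\Sp_{2r}(\bbZ[i])$, in a linear range. Together with Monod's comparison between lattices and Lie groups \cite{Monod-sot}, this recovers the stability theorems of \cite{DH}.
\end{exmpl}

\begin{exmpl}
For every infinite field $K$, Schlichting \cite[Thm.~1.1]{Schlichting} proved that $\HH_q(\Sp_{2r+2}(K),\Sp_{2r}(K))=0$ for $q\leq 2r+1$. Ultrapowers of infinite fields are infinite fields. Hence $\Hb^q(\Sp_{2r+2}(K))\to\Hb^q(\Sp_{2r}(K))$ is bijective for $q\leq 2r$ and injective for $q=2r+1$.
\end{exmpl}

\subsection{Negligible sheaves}

\begin{defn}
A sheaf $M$ is \emph{negligible} if $\Ext^p(M\otimes N,\clB)=0$ for all $p\geq0$ and all sheaves $N$.
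\end{defn}

Negligible sheaves are closed under extensions, direct summands, and tensor products with arbitrary sheaves. The following criterion is the only analytic input of this article.

\begin{klem}\label{KeyLemma}
Let $M$ be a presheaf. Suppose that for every set $I$ and every function $m\colon I\to\bbN$ we are given an endomorphism $T_m$ of $M(I)$ such that
\[
T_{m+1}=T_m+\id\qquad\text{and}\qquad u^*\circ T_m=T_{m\circ u}\circ u^*\quad\text{for all maps }u\colon J\to I.
\]
Then $M^\sharp$ is negligible.
\end{klem}

\begin{proof}
The hypothesis passes to the presheaves $I\mapsto M(I)\otimes N(I)$. So it suffices to show that $\Ext^p(M^\sharp,\clB)=0$. The operators $T_m$ define a morphism $T\colon P_\bbN\otimes M^\sharp\to M^\sharp$. If $s\colon P_\bbN\to P_\bbN$ is induced by $n\mapsto n+1$ and $c\colon P_\bbN\to P_\pt$ by the constant map, then
\begin{equation}\label{Shift}
T\circ(s\otimes1)=T+c\otimes 1 .
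\end{equation}
Put $\clB'(I):=\ell^\infty(\bbN\times I)$. For every sheaf $Q$ there is a natural isomorphism $\Hom(P_\bbN\otimes Q,\clB)=\Hom(Q,\clB')$. The functor $P_\bbN\otimes-$ is exact and preserves free sheaves, so
\[
\Ext^p(P_\bbN\otimes M^\sharp,\clB)=\Ext^p(M^\sharp,\clB').
\]
Under this identification, $(s\otimes1)^*$ is induced by the shift of $\clB'$. Likewise $(c\otimes1)^*$ is induced by the inclusion $\clB\to\clB'$ of the functions which do not depend on the first variable.

A Banach limit in the first variable defines a morphism of sheaves $\lambda\colon\clB'\to\clB$. It is invariant under the shift and restricts to the identity on $\clB$. For $\beta\in\Ext^p(M^\sharp,\clB)$, equation \eqref{Shift} thus gives $\lambda_*T^*\beta=\lambda_*T^*\beta+\beta$. Hence $\beta=0$.
\end{proof}

\begin{exmpl}\label{AbelianNegligible}
For every abelian group $B$, the sheaf $I\mapsto B^I\otimes\bbQ$ is negligible: let $T_m$ be coordinatewise multiplication by $m$.
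\end{exmpl}

\section{The hermitian $K$-theory of product rings}\label{sec:K}

\subsection{Classical results}\label{subsec:classical}
Let $A$ be a ring with involution in which $2$ is invertible, and let $\delta=\pm1$. We denote by $\UU_r^\delta(A)$ the isometry group of the orthogonal sum of $r$ hyperbolic $\delta$-hermitian planes. Its union along $g\mapsto g\oplus1$ is $\UU^\delta_\infty(A)$, which we always consider with this filtration. The same convention applies to $\GL_\infty(A)$. There are the \emph{hyperbolic} and \emph{forgetful} homomorphisms
\[
h\colon\GL_r(A)\to\UU_r^\delta(A)\qquad\text{and}\qquad f\colon\UU^\delta_r(A)\to\GL_{2r}(A).
\]
Since only rational information is needed, for $q\geq1$ we put
\[
K_q(A):=\pi_q(B\GL_\infty(A)^+)\otimes\bbQ,\qquad KQ_q^\delta(A):=\pi_q(B\UU^\delta_\infty(A)^+)\otimes\bbQ .
\]
For $q=0$ we take the rationalized Grothendieck groups of finitely generated projective modules, respectively of non-degenerate $\delta$-hermitian forms on them. The \emph{Witt group} $W_q^\delta(A)$ is the cokernel of $h\colon K_q(A)\to KQ^\delta_q(A)$. We use three facts.

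\begin{enumerate}[(K1)]
\item Under block sum, the homology groups of $\GL_\infty(A)$ and $\UU_\infty^\delta(A)$ are Hopf algebras, and $h$ and $f$ induce morphisms of Hopf algebras. These algebras are naturally isomorphic to $\Sym(\bigoplus_{q\geq1}K_q(A))$ and $\Sym(\bigoplus_{q\geq1}KQ^\delta_q(A))$, and the indicated generators are their primitive elements \cite{Karoubi1,MM}.
\item \emph{Karoubi periodicity.} For all $q\geq0$ there is an isomorphism $W_q^\delta(A)\cong W_{q+2}^{-\delta}(A)$, which is natural in $A$ \cite{Karoubi1,Karoubi2}.
\item Suppose that $A$ satisfies
\begin{equation}\label{asr}
\text{for all }a,b\in A\text{ there exist }s,t\in A\text{ with }b=s(a+tb).
\end{equation}
Then $\GL_r(A)\to\GL_{r+1}(A)$ and $\UU^\delta_r(A)\to\UU^\delta_{r+1}(A)$ induce isomorphisms on $\HH_q$ for $r\geq r_0(q)$, where $r_0(q)$ does not depend on $A$. Indeed, \eqref{asr} implies that $A$ has absolute stable rank one in the sense of \cite{MKV}. So its stable rank is one, and its unitary stable rank is at most two \cite[Rem.~6.4]{MvdK}. The stability theorems of \cite{vdK} and \cite{MvdK} therefore apply.
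\end{enumerate}

Let $\tau$ be the involution of $K_q(A)$ induced by $g\mapsto(g^*)^{-1}$. Then $fh=1+\tau$. Moreover $h\tau=h$, because the corresponding homomorphisms are conjugate. It follows that $hfh=2h$, so $\frac12hf$ is an idempotent with the same image as $h$. For $q\geq1$ we obtain a natural decomposition
\begin{equation}\label{Splitting}
KQ_q^\delta(A)=\im(h)\oplus\ker(hf),\qquad \ker(hf)\cong W_q^\delta(A).
\end{equation}
The first summand is naturally a direct summand of $K_q(A)$, by means of $\frac12f$. We call the two summands the \emph{linear part} and the \emph{Witt part}.

\subsection{The ring of continuous rank}
Let $R_a:=M_2(E)^{\otimes a}=M_{2^a}(E)$, and let $R$ be the union of the $R_a$ along $y\mapsto y\otimes1$. We equip these rings with the conjugate transpose. Put $\varepsilon:=-1$ in the symplectic case and $\varepsilon:=1$ otherwise, and write $\UU:=\UU^\varepsilon$. Then $\UU_r(R_a)=G_{r2^a}$, and up to a permutation of the basis the inclusion $R_a\subset R_{a+1}$ induces the doubling map. Hence
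\[
G_r^I=\UU_r(E^I),\qquad G_{2^\infty}=\UU_1(R),\qquad G_{2^\infty}^I=\UU_1(R^I).
\]
The next lemma says that $G_{2^\infty}$ lies in the stable range in every degree.

\begin{lem}\label{SelfSimilar}
Let $I$ be a set.
\begin{enumerate}[(i)]
\item The rings $E^I$ and $R^I$ satisfy \eqref{asr}.
\item The maps $\GL_1(R^I)\to\GL_\infty(R^I)$ and $\UU_1(R^I)\to\UU_\infty(R^I)$ induce isomorphisms in homology in all degrees.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Condition \eqref{asr} passes to directed unions and to products, so it suffices to check it for $a,b\in M_n(E)$. Choose rows of $a$ which form a basis of its row space. Complete them by rows of $b$ to a basis of the sum of the two row spaces. This basis has at most $n$ elements, so the chosen rows of $b$ can be added to distinct unchosen rows of $a$. The resulting matrix has the form $a+tb$, and its row space contains that of $b$.

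(ii) For every $a$ we have $R\cong M_{2^a}(R)$ as rings with involution. The inclusion $\UU_r(R^I)\to\UU_{r+1}(R^I)$ is therefore isomorphic to the inclusion $\UU_{r2^a}(R^I)\to\UU_{(r+1)2^a}(R^I)$. By (i) and (K3), the latter induces an isomorphism on $\HH_q$ once $a$ is large. The same argument works for $\GL$.
\end{proof}

By Lemma~\ref{StableValue}, it follows that $\Hsb^q(\UU_\infty(E))=\Hb^q(G_r)$ for $r\gg q$, and similarly for $\GL_\infty(E)$. It also follows that
\begin{equation}\label{StableR}
\Hsb^\bullet(\UU_\infty(R))=\Hb^\bullet(G_{2^\infty})\qquad\text{and}\qquad\Hsb^\bullet(\GL_\infty(R))=\Hb^\bullet(\GL_1(R)).
\end{equation}

\subsection{The linear part}

\begin{prop}\label{LinearPart}
For every $q\geq1$, the sheafification of $I\mapsto K_q(R^I)$ is negligible. Moreover, $\Hsb^q(\GL_\infty(R))=0$.
\end{prop}

\begin{proof}
Put $\Lambda:=\GL_1(R)$. By (K1) and Lemma~\ref{SelfSimilar}, we have $K_q(R^I)=\Prim\HH_q(\Lambda^I)$, naturally in $I$. We construct operators $T_m$ on these spaces.

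Index the tensor factors of $R$ by $\bbN$. An injection $u\colon\bbN\to\bbN$ defines an endomorphism $\iota_u$ of $R$, which moves the $j$-th factor to the position $u(j)$. On each $R_a$, it agrees with conjugation by an element of $\Lambda$, namely by a matrix which permutes finitely many tensor factors. If $u$ and $v$ have disjoint images, then $\iota_u(R)$ and $\iota_v(R)$ commute. Choose injections $u_1,u_2,\dots$ with pairwise disjoint images. For $n\in\bbN$, define the \emph{$n$-th tensor power}
\[
t_n\colon\Lambda\to\Lambda,\qquad t_n(g):=\iota_{u_1}(g)\cdots\iota_{u_n}(g).
\]
It is a homomorphism. For a function $m\colon I\to\bbN$, define endomorphisms $t_m$ and $\iota_m$ of $\Lambda^I$ by
\[
t_m(g)_i:=t_{m(i)}(g_i)\qquad\text{and}\qquad \iota_m(g)_i:=\iota_{u_{m(i)+1}}(g_i).
\]
They have commuting images, and their pointwise product is $t_{m+1}$.

Let $T_m$ be the map induced by $t_m$ on $\Prim\HH_q(\Lambda^I)$. These maps are compatible with pull-backs. The diagonal of $\Lambda^I$ sends a primitive class $y$ to $y\times1+1\times y$, and therefore
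\[
T_{m+1}y=T_my+(\iota_m)_*y .
\]
On every finite subset of $\Lambda^I$, the map $\iota_m$ agrees with an inner automorphism, since a conjugating element can be chosen separately in each coordinate. A cycle involves only finitely many group elements, so $(\iota_m)_*=\id$. Key Lemma~\ref{KeyLemma} now gives the first claim.

By (K1), the sheaf $\clH_q(\Lambda)$ is for $q\geq1$ a finite sum of direct summands of tensor products of the sheaves just considered. So it is negligible. Also $\clH_0(\Lambda)=\underline\bbQ$ is projective. The second claim follows from Theorem~\ref{ThmPowers}(i) and \eqref{StableR}.
\end{proof}

\subsection{The Witt part}
From now on we assume that $F$ has finitely many orderings. By (K2), it is enough to compute Witt groups in degrees $1$ and $0$.

\begin{lem}\label{WittOne}
Let $A$ be $E^I$ or $R^I$. Then $W_1^\delta(A)=0$ for $\delta=\pm1$.
\end{lem}

\begin{proof}
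Let $L^+$ and $L^-$ be the two standard Lagrangians, and let $N^\pm$ be the subgroup which fixes $L^\pm$ pointwise. We first show that every square $g$ in $\UU^\delta_n(E)$ satisfies
\begin{equation}\label{Gauss}
g\in N^+\cdot N^-\cdot h(\GL_n(E))\cdot N^+ .
\end{equation}
Put $Z:=L^+\cap gL^+$, and write $L^+=Z\oplus Y$ and $gL^+=Z\oplus Y'$. Then $Y$ and $Y'$ are in perfect duality, and $(Y\oplus Y')^\perp=Z\oplus Z'$ with $Z'$ totally isotropic. The space $Y$ carries a non-degenerate $(-\delta)$-hermitian form. This is clear unless $E=F$ and $\delta=1$, and in that case $\dim Y$ is even because $\det g=1$. Such a form defines an isomorphism $Y\to Y'$ with totally isotropic graph. The sum of this graph and $Z'$ is a Lagrangian $L$ which is complementary to both $L^+$ and $gL^+$.

The group $N^\pm$ acts transitively on the Lagrangian complements of $L^\pm$. Choose $n_1\in N^+$ with $n_1L=L^-$. Then $n_1gL^+$ is complementary to $L^-$, so some $n_2\in N^-$ maps it to $L^+$. The stabilizer of $L^+$ is $h(\GL_n(E))N^+$, and \eqref{Gauss} follows.

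Applying \eqref{Gauss} in each coordinate, we obtain the same decomposition for every square in $\UU_r^\delta(A)$. Conjugation by the image under $h$ of the scalar $2$ or $\frac12$ raises the elements of $N^\pm$ to their fourth power. So these elements have finite order in the abelianization. Hence $KQ_1^\delta(A)=\HH_1(\UU_\infty^\delta(A))$ is spanned by the image of $h$.
\end{proof}

We turn to degree $0$. If $E=F$, all skew-symmetric forms over $E$ are hyperbolic. If $E\neq F$, multiplication by a fixed element $\theta\neq 0$ with $\theta^*=-\theta$ identifies skew-hermitian with hermitian forms. So we only need the classical Witt group ${\rm Witt}(E)$ of hermitian forms, and its signature homomorphism to $\bbZ^\Sigma$.

\begin{enumerate}
\item[(W)] The kernel and the cokernel of ${\rm Witt}(E)\to\bbZ^\Sigma$ are $2$-primary torsion groups. If $F$ has finite Pythagoras number, the kernel has finite exponent.
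\end{enumerate}

For $E=F$ this is Pfister's local-global principle and its standard complements \cite[Ch.~VIII and \S XI.5]{Lam}. The case $E\neq F$ follows from it. Indeed, the trace form embeds ${\rm Witt}(E)$ in ${\rm Witt}(F)$ \cite[App.~2]{MH}; it doubles the signatures at $\Sigma$, and has signature zero at the other orderings. Conversely, a form over $F$ extends to a hermitian form over $E$ with the same signatures at $\Sigma$.

A non-degenerate form on a finitely generated projective $R$-module is extended from some $R_a$. By Morita equivalence it corresponds to a form on an $E$-vector space $X$. Passing from $a$ to $a+1$ replaces $X$ by $X\perp X$, and the module is generated by $n$ elements if and only if $\dim X\leq n2^a$. In the hermitian case we define the \emph{normalized signature} to be $2^{-a}$ times the signature of $X$. It lies in $\bbZ[\frac12]^\Sigma$.

\begin{prop}\label{WittPart}
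Let $q\geq1$. If $q\notin D$, then $W_q^\varepsilon(R^I)=W_q^\varepsilon(E^I)=0$. If $q\in D$, then periodicity and normalized signatures give a natural isomorphism
\[
W_q^\varepsilon(R^I)\;\cong\;\ell^\infty\big(I;\bbZ[\tfrac12]^\Sigma\big)\otimes\bbQ .
\]
If moreover $F$ has finite Pythagoras number, the inclusion $E\subset R$ identifies $W_q^\varepsilon(E^I)$ with the subspace $\ell^\infty(I;\bbZ^\Sigma)\otimes\bbQ=\underline{\bbQ^\Sigma}(I)$.
\end{prop}

\begin{proof}
For odd $q$, use (K2) and Lemma~\ref{WittOne}. For even $q$, we have $W_q^\varepsilon\cong W_0^\delta$ with $\delta=(-1)^{q/2}\varepsilon$.

Let $A$ be $E$ or $R$. Since $M_n(A^I)=M_n(A)^I$, a form over $A^I$ is the same as a family of forms over $A$ whose modules have a bounded number of generators. It is hyperbolic if all members of the family are: the projections onto complementary Lagrangians assemble to idempotent matrices over $A^I$. Every element of the integral Witt group of $A^I$ is represented by a single form, since the sum of a form and its negative is hyperbolic.

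If $q$ is even and not in $D$, then $E=F$ and $\delta=-1$. All forms are then hyperbolic, so the Witt groups vanish. If $q\in D$, we may assume that $\delta=1$.

Let $A=R$. The normalized signatures of a form with $n$ generators are bounded by $n$. So we get a homomorphism from the integral Witt group of $R^I$ to $\ell^\infty(I;\bbZ[\frac12]^\Sigma)$. If the signatures of a family vanish, then by (W) each member becomes hyperbolic at a sufficiently high level $a$, which may depend on the member. This proves injectivity.

For surjectivity, use (W) to choose $c\in\bbN$ and forms $X_\sigma$ over $E$ with signature $2^c$ at $\sigma$ and $0$ at the other elements of $\Sigma$. Given $w\in\bbZ[\frac12]^\Sigma$, choose $a$ such that $2^{a-c}w$ is integral. Let $X$ be the orthogonal sum over $\sigma$ of $2^{a-c}|w_\sigma|$ copies of $\pm X_\sigma$, with the sign of $w_\sigma$. At level $a$, this form has normalized signature $w$, and
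\[
2^{-a}\dim X\leq \|w\|_\infty\sum_{\sigma\in\Sigma}\dim X_\sigma .
\]
Hence a bounded family of vectors $w$ is realized by a form over $R^I$.

For $A=E$, the same arguments show that the signature map from the integral Witt group of $E^I$ to $\ell^\infty(I;\bbZ^\Sigma)$ has cokernel killed by $2^c$, and kernel killed by the exponent in (W).
\end{proof}

\section{The computation in continuous rank}\label{sec:cont}

Let $\Pi_q$ be the sheafification of $I\mapsto KQ_q^\varepsilon(R^I)$, and put $\Pi:=\bigoplus_{q\geq1}\Pi_q$. By Lemma~\ref{SelfSimilar} and (K1),
\[
\clH_\bullet:=\clH_\bullet(G_{2^\infty})=\clH_\bullet(\UU_\infty(R))=\Sym(\Pi).
\]
Let $V_q\subset KQ_q^\varepsilon(R)=\Pi_q(\pt)$ be the Witt part, and put $V:=\bigoplus_{q\geq1}V_q$. By Proposition~\ref{WittPart}, we have $V_q=\bbQ^\Sigma$ for $q\in D$, and $V_q=0$ otherwise.

\begin{lem}\label{AlmostConstant}
The natural morphism $\underline{\Sym(V)}\to\clH_\bullet$ is injective, and its cokernel is negligible in each degree.
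\end{lem}

\begin{proof}
We first prove this for $\underline V\to\Pi$, using the decomposition \eqref{Splitting}. The linear part of $\Pi_q$ is a direct summand of the sheaf in Proposition~\ref{LinearPart}, so it is negligible. For $q\in D$, the map from $\underline{V_q}$ to the Witt part is obtained by tensoring the first arrow of the exact sequence
\[
0\longrightarrow\ell^\infty(I;\bbZ^\Sigma)\longrightarrow\ell^\infty\big(I;\bbZ[\tfrac12]^\Sigma\big)\longrightarrow\big((\bbZ[\tfrac12]/\bbZ)^\Sigma\big)^I\longrightarrow0
\]
with $\bbQ$. So it is injective, and its cokernel is negligible by Example~\ref{AbelianNegligible}.

It follows that $\underline V^{\otimes n}\to\Pi^{\otimes n}$ is injective. Its cokernel has a finite filtration with quotients $\underline V^{\otimes i}\otimes(\Pi/\underline V)\otimes\Pi^{\otimes(n-i-1)}$, so it is negligible in each degree. The map on $n$-th symmetric powers is a direct summand of the map on $n$-th tensor powers. Finally, only the powers with $n\leq q$ contribute in degree $q$.
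\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Constant sheaves are projective. So Lemma~\ref{AlmostConstant} gives
\[
\Hom(\clH_q,\clB)=\Hom(\Sym(V)_q,\bbR)\qquad\text{and}\qquad\Ext^p(\clH_q,\clB)=0\quad\text{for }p>0.
\]
The spectral sequence of Theorem~\ref{ThmPowers} is therefore concentrated in the column $p=0$, and
\begin{equation}\label{Answer}
\Hb^q(G_{2^\infty})\xrightarrow{\ \sim\ }\Hom(\clH_q,\clB)\xrightarrow{\ \sim\ }\Hom(\Sym(V)_q,\bbR).
\end{equation}
By \eqref{Comparison}, the composition is the comparison map followed by restriction to the subspace $\Sym(V)\subset\HH_\bullet(G_{2^\infty})$. In particular the comparison map is injective.

The space $V$ consists of primitive elements, so $\Sym(V)$ is a subcoalgebra. Hence \eqref{Answer} is an isomorphism of rings onto the graded dual of this coalgebra. Since $V$ is evenly graded and finite-dimensional in each degree, the dual is the polynomial ring generated by the linear forms on $V$, extended by zero to the other symmetric powers.

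For $\sigma\in\Sigma$ and $q\in D$, we define $x_{\sigma,q}$ as the class which corresponds under \eqref{Answer} to the morphism
\begin{equation}\label{DefSignature}
\clH_q\longrightarrow\Pi_q\longrightarrow\ell^\infty\big(-;\bbZ[\tfrac12]^\Sigma\big)\otimes\bbQ\longrightarrow\clB .
\end{equation}
Here the first arrow kills the decomposable elements, the second is the projection to the Witt part, and the third takes the coordinate $\sigma$. For fixed $q$, these classes restrict to a basis of the linear forms on $V_q$. So they are polynomial generators.
\end{proof}

\section{From continuous rank to finite rank}\label{sec:finite}

By \eqref{StableR}, we may regard the signature classes as elements of $\Hsb^\bullet(\UU_\infty(R))$. We pull them back along $E\subset R$ to classes in $\Hsb^\bullet(G)$, where $G:=\UU_\infty(E)=\bigcup_rG_r$, and we keep their names. These are the classes which appear in Theorem~\ref{ThmStable} and Corollary~\ref{CorMW}. By Proposition~\ref{LinearPart}, they satisfy
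\begin{equation}\label{hKills}
h^*x_{\sigma,q}=0\quad\text{in }\Hsb^q(\GL(E)).
\end{equation}

\subsection{Proof of Theorem~\ref{ThmStable}}
Put $C:=C(G)$, and let $\eta:=h\circ f$. This is an endomorphism of $G$ which maps $G_r$ into $G_{2r}$, so it acts on $C$. Let $C'$ be the mapping telescope of
\[
C\xrightarrow{\ \eta\ }C\xrightarrow{\ \eta\ }C\longrightarrow\cdots,
\]
and let $j\colon C\to C'$ be the inclusion of the first term. Then $C'$ is a complex of free sheaves, and $\eta$ induces a quasi-isomorphism $\eta'$ of $C'$ with $\eta'j=j\eta$.

Enumerate the signature classes as $x_1,x_2,\dots$, and fix an ultrafilter $\omega$. By (K1), \eqref{Splitting} and Proposition~\ref{WittPart}, the homology of the stalk $C_\omega$ is the Hopf algebra
\[
S\otimes\bbQ[z_1,z_2,\dots].
\]
Here $S$ is the symmetric algebra on the linear part, and the $z_i$ form the basis of the Witt part which is dual to the signatures. The map $\eta$ acts by $2$ on the linear part and by $0$ on the Witt part. So the homology of $C'_\omega$ is $S$, and $j$ induces the map which sets all $z_i$ equal to zero.

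Represent each $x_i$ by a cocycle in $\Hom(C,\clB)$. The Alexander--Whitney map is natural, so it defines a morphism $C\to C\otimes C$. Applying the cocycle to the second factor and extending $\clB$-linearly, we obtain a cap product
\[
\partial_i\colon C\otimes\clB\longrightarrow C\otimes\clB ,
\]
which lowers degrees by $\deg x_i$. Its dual on $\Hom_\clB(C\otimes\clB,\clB)=\Hom(C,\clB)$ is the cup product with the cocycle. By \eqref{DefSignature}, the class $x_i$ vanishes on decomposable elements and on the linear part, and $x_i(z_k)=\delta_{ik}$. Therefore $\partial_i$ acts on the homology $S\otimes\bbQ[z_1,z_2,\dots]\otimes\clB_\omega$ of the stalk as the partial derivative $\partial/\partial z_i$.

Now consider the chain map
\[
\Theta:=\big((j\otimes1)\circ\partial^J\big)_J\colon\ C\otimes\clB\longrightarrow\bigoplus_J\ (C'\otimes\clB)[\deg x^J],
\]
where $J$ runs over all multi-indices. The sum is finite in each degree. On the homology of every stalk, $\Theta$ sends a polynomial in the $z_i$ to the list of its derivatives at the origin. By Taylor's formula it is a quasi-isomorphism. Both sides are non-negatively graded complexes of projective $\clB$-modules, so $\Theta$ is a homotopy equivalence. We apply $\Hom_\clB(-,\clB)$, and find that $j^*$ is injective in cohomology and that its image $B\subset\Hsb^\bullet(G)$ satisfies
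\begin{equation}\label{FreeModule}
B\otimes\bbR[x_1,x_2,\dots]\xrightarrow{\ \sim\ }\Hsb^\bullet(G)
\end{equation}
under the cup product.

It remains to identify $B$. Since $\eta'j=j\eta$, the ring endomorphism $\eta^*=f^*h^*$ maps $B$ bijectively onto itself. By \eqref{hKills} it kills all $x_i$. So $B=\im\eta^*$ is a subring, and \eqref{FreeModule} is an isomorphism of rings. Moreover $h^*$ is injective on $B$ and kills the $x_i$, so its kernel is the ideal which they generate. Finally, $B\subset\im f^*$ gives
\[
\im h^*=h^*B\subset\im(h^*f^*)\subset\im h^* .
\]
As $f\circ h=\varphi$, we conclude that $h^*$ maps $B$ isomorphically onto $\varphi^*\Hsb^\bullet(\GL(E))$.\qed

\subsection{Proof of Corollary~\ref{CorMW}}
(i) Let $\alpha$ be an additive class of degree $q$. The classes $2^{-a}\alpha_{r2^a}$ on the groups $\UU_r(R_a)=G_{r2^a}$ are compatible as $r$ and $a$ increase. So they define a linear form $\widetilde\alpha$ on $\HH_q(\UU_\infty(R))=\HH_q(G_{2^\infty})$. By additivity, it vanishes on decomposable elements. It restricts to $\alpha_r$ on $\UU_r(E)$, and to $2^{-a}\alpha_{2^a}$ on the subgroup $G_{2^a}=\UU_1(R_a)$ of $G_{2^\infty}$.

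Assume (b). Then $\widetilde\alpha$ also vanishes on the linear part. So it is a linear combination of the images of the $x_{\sigma,q}$, and has finite norm on $G_{2^\infty}$. Restricting to $G_{2^a}$, we get $\|\alpha_{2^a}\|=O(2^a)$. The norms $\|\alpha_r\|$ are non-decreasing in $r$, and (a) follows.

Assume (a). Choose uniformly bounded cocycles on the groups $G_{2^a}$ which represent the classes $2^{-a}\alpha_{2^a}$. Their pointwise limit along a non-principal ultrafilter is a bounded cocycle on $G_{2^\infty}$, and it agrees with $\widetilde\alpha$ on every cycle. By Theorem~\ref{ThmMain}, the class $\widetilde\alpha$ is a polynomial in the signature classes. This polynomial vanishes on the decomposable elements of $\Sym(V)$, so it is linear. This gives (c).

Finally, (c) implies (b) by \eqref{hKills}.

\medskip
(ii) The Lie group $G_r$ contains a cocompact lattice \cite{Borel}. By transfer, restriction from $\Hc^\bullet(G_r)$ to the cohomology of this lattice is injective and preserves Gromov norms; see \cite[\S8.6]{Monod-Book}. It factors through the discrete group $G_r$. So the norm of a continuous class can be computed on the discrete group, and non-zero classes have positive norm.

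On the Levi factor $\GL_r(E)$, the bundle $\clV$ is isomorphic to the standard flat bundle, complexified if $E=\bbR$. Its real Chern characters therefore vanish in positive degrees. By (i), we get $\|\ch_k(\clV)\|=O(r)$. The Gromov norm is submultiplicative, and the upper bound follows.

For the lower bound, write $P=P_0+\dots+P_\ell$, where $P_i$ is homogeneous of degree $i$ as a polynomial. By the van Est isomorphism and the known cohomology of the compact dual symmetric spaces, there is an $s$ such that $P_\ell\neq0$ in $\Hc^\bullet(G_s)$. For $r\geq s$ put $m:=\lfloor r/s\rfloor$. The homomorphism $G_s\to G_r$ given by $g\mapsto g^{\oplus m}\oplus1$ pulls $P$ back to $\sum_im^iP_i$. Hence
\[
\|P\|_{G_r}\ \geq\ m^\ell\,\|P_\ell\|_{G_s}-\sum_{i<\ell}m^i\,\|P_i\|_{G_s},
\]
and the right-hand side is at least $c\,r^\ell$ for some $c>0$ and all large $r$.\qed

\end{document}
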